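\documentclass[reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Differentiable linearization near invariant manifolds]{Differentiable linearization near normally hyperbolic invariant manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theorem of Pugh and Shub conjugates a diffeomorphism near a compact normally hyperbolic manifold $V$ to its normal derivative by a homeomorphism. We study when this conjugacy can be made differentiable along $V$. For a $C^{1,\alpha}$ diffeomorphism we prove that it can, provided the stable and unstable normal bundles have dominated splittings into $\alpha$-pinched blocks. No non-resonance condition is needed, and the dynamics on $V$ is arbitrary. Some hypothesis is unavoidable: differentiable linearization fails on a $C^2$-open set of diffeomorphisms, and for an analytic map with an attracting Diophantine circle. When the dynamics on $V$ is transitive and Anosov, our condition is necessary and sufficient for all $C^1$-nearby $C^{1,\alpha}$ diffeomorphisms to be differentiably linearizable.
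\end{abstract}

\maketitle

\section{Introduction}

Near a hyperbolic fixed point, a $C^1$ diffeomorphism is topologically conjugate to its derivative, by the theorem of Hartman (\cite{Har1}) and Grobman (\cite{Gro}). A smooth conjugacy requires non-resonance conditions (\cite{Ste}), and an example of Hartman (\cite{Har2}) shows that a resonance can exclude even a $C^1$ conjugacy.

What survives all resonances is differentiability at the fixed point. This was stated for $C^2$ maps by van Strien (\cite{vS}; see \cite{Ray} for a gap in the argument). It was proved for $C^\infty$ maps by Guysinsky, Hasselblatt and Rayskin (\cite{GHR}), and for $C^{1,\alpha}$ maps by Zhang, Lu and Zhang (\cite{ZLZ}). The last result holds in Banach spaces if the bands of the spectrum are narrow. A weaker bandwidth condition, due to Lu, Xia and Zhang, is reported in \cite{LXZZ}, and a nonautonomous version is given in \cite{DZZ}.

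In 1970, Pugh and Shub (\cite{PS}) replaced the fixed point by a compact normally hyperbolic invariant manifold $V$. They showed that near $V$ the diffeomorphism is topologically conjugate to the linear map that it induces on the normal bundle; see also \cite{PT}. For maps that already preserve the fibers of a vector bundle, Tang (\cite{Tang}) obtained a H\"older conjugacy. Smooth normal linearization again requires non-resonance or bunching relations across the normal spectrum (\cite{Tak,Rob,BK,EKR}).

Recently Lu, Xia, Zhang and Zhang (\cite{LXZZ}) brought these two lines together. Near a partially hyperbolic fixed point of a $C^{1,\alpha}$ map, they constructed a normal linearization that is differentiable along the local center manifold. Their theorem is a local form of a differentiable Pugh--Shub theorem, and it raises the global question:
\begin{quote}
Can the Pugh--Shub conjugacy be chosen differentiable along the whole of $V$?
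\end{quote}
Near a fixed point the normal cocycle is a small perturbation of one matrix, so its spectrum consists of narrow bands. Over a compact manifold it can be an arbitrary cocycle, and the answer turns out to depend on it. We prove the following.
\begin{itemize}
\item The answer is yes if the stable and unstable normal bundles have dominated splittings into $\alpha$-pinched blocks (Theorem \ref{thm-main}). This covers all manifolds with one stable and one unstable normal direction, reducible tori and their perturbations, and all manifolds of fixed points.
\item For transitive Anosov dynamics on $V$, this condition is equivalent to $C^1$-robust differentiable linearizability (Theorem \ref{thm-nec}).
\item In general the answer is no. It fails on an open set of smooth maps, and for a quasi-periodically forced H\'enon map (Theorem \ref{thm-ex}).
\end{itemize}

The positive result follows the outline of \cite{PS}, which is also that of \cite{LXZZ}: one straightens an unstable foliation and then linearizes a fiber-preserving map. The difficulty is that neither $V$ nor the foliation has $C^{1,\alpha}$ regularity in general, and that the unstable cocycle over the stable manifold need not be reducible to the one over $V$. We use only Lipschitz leaves and do not reduce the cocycle. Instead we cut the nonlinearity into pieces, each supported in a cone where one block is largest. Each piece is removed by matching orbits with respect to a weight that lies in the gap next to that block. Invertibility then follows from uniqueness, as in Pugh's proof of the Hartman--Grobman theorem (\cite{Pugh}).

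The negative results come from a Melnikov-type sum along an orbit on which a slowly contracted normal direction turns into a strongly contracted one. Such orbits are produced by a winding argument, by Anderson localization, and by perturbations in the manner of Ma\~n\'e (\cite{Man}) and Bonatti, D\'iaz and Pujals (\cite{BDP}).

Section \ref{sec-main} contains the statements and some preliminaries. We construct the unstable foliation in Section \ref{sec-fol} and prove Theorem \ref{thm-main} in Section \ref{sec-proof}, using a proposition on fiber-preserving maps that is proved in Section \ref{sec-fib}. Section \ref{sec-ex} gives the obstruction and the counterexamples, and Section \ref{sec-nec} proves Theorem \ref{thm-nec}. The known results used in the last two sections are stated in the Appendix.

\section{Main results and preliminaries}\label{sec-main}

\subsection{Main results}
Let $M$ be a smooth Riemannian manifold, $\alpha\in(0,1]$, and $f$ a $C^{1,\alpha}$ diffeomorphism of $M$. Let $V$ be a compact $C^1$ submanifold without boundary such that $f(V)=V$. Write $A:=Df|T_VM$, and $m(L):=\|L^{-1}\|^{-1}$ for a linear isomorphism $L$. We always assume that $V$ is \emph{normally hyperbolic}: there are a continuous invariant splitting $T_VM=N^s\oplus TV\oplus N^u$ and an $n\ge1$ such that, for all $p\in V$,
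\begin{equation}\label{NH}
\|A^n|N^s_p\|<\min\{1,m(A^n|T_pV)\},\qquad m(A^n|N^u_p)>\max\{1,\|A^n|T_pV\|\}.
\end{equation}
Put $N:=N^s\oplus N^u$. A \emph{normal linearization} is a homeomorphism $h$ from a neighborhood of the zero section of $N$ onto a neighborhood of $V$ such that $h(0_p)=p$ and $h\circ A=f\circ h$ near the zero section. We call it \emph{differentiable} if
\begin{equation}\label{diff}
\exp_p^{-1}h(v)=v+o(|v|)\quad\text{as }|v|\to0,\ v\in N_p,\ \text{uniformly in }p\in V.
\end{equation}

Let $E$ be a uniformly expanded invariant bundle over a compact invariant set $K$. We say that $E$ has an \emph{$\alpha$-pinched splitting} if there are a continuous invariant splitting $E=E_1\oplus\cdots\oplus E_k$ and an $n\ge1$ such that, for all $p\in K$,
\begin{equation}\label{pinch}
\|A^n|E_{i,p}\|<m(A^n|E_{i+1,p})\quad(i<k),\qquad
\|A^n|E_{i,p}\|<m(A^n|E_{i,p})^{1+\alpha}\quad(i\le k).
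\end{equation}
The case $k=1$ is allowed. The first inequality is domination. The second is a pointwise bandwidth condition, which involves one block at a time. Our hypothesis is
\begin{itemize}
\item[$(P_\alpha)$] $N^u$ has an $\alpha$-pinched splitting for $A$, and $N^s$ has one for $A^{-1}$.
\end{itemize}
Over $K=V$ this condition is $C^1$-open, because dominated splittings persist and \eqref{pinch} consists of strict inequalities at a finite time. An \emph{invariant partition of unity} is a finite family of continuous functions $\psi_j\ge0$ on $V$ with $\psi_j\circ f=\psi_j$ and $\sum_j\psi_j=1$.

\begin{theorem}\label{thm-main}
Suppose that $(P_\alpha)$ holds over $V$ or, more generally, over the support of each member of an invariant partition of unity. Then $f$ has a differentiable normal linearization $h$. Moreover, there are $C,\beta>0$ such that
\begin{equation}\label{est}
|\exp_p^{-1}h(v)-v|\le C|v|^{1+\beta}
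\end{equation}
for all $p\in V$ and all $v\in N_p$ in a neighborhood of the zero section.
\end{theorem}

\begin{corollary}\label{cor}
For every $\alpha>0$, the conclusion of Theorem \ref{thm-main} holds in each of the following cases.
\begin{itemize}
\item[(a)] $N^s$ and $N^u$ are dominated sums of bundles on which $A$ is conformal. In particular, this holds if both have rank at most one.
\item[(b)] $N$ is a sum of continuous invariant subbundles, on each of which $\frac1n\log(|A^nv|/|v|)$ converges uniformly to a constant. In particular, this holds if $A|N$ is reducible to a constant matrix.
\item[(c)] Every point of $V$ is fixed.
\end{itemize}
In cases {\rm(a)} and {\rm(b)} it also holds for every $C^{1,\alpha}$ diffeomorphism that is $C^1$-close to $f$.
\end{corollary}

Here and below, closeness of maps is measured on a compact neighborhood of $V$, and $V_g$ denotes the continuation of $V$ for a map $g$ near $f$. A \emph{basic set} is a compact, transitive, locally maximal hyperbolic set.

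\begin{theorem}\label{thm-nec}
Consider the property
\begin{itemize}
\item[$(R_\alpha)$] every $C^{1,\alpha}$ diffeomorphism $g$ in some $C^1$-neighborhood of $f$ has a differentiable normal linearization at $V_g$.
\end{itemize}
If $(R_\alpha)$ holds, then $(P_\alpha)$ holds over every basic set of $f|V$. If $f|V$ is a transitive Anosov diffeomorphism, then $(R_\alpha)$ holds if and only if $(P_\alpha)$ holds over $V$.
\end{theorem}

\begin{theorem}\label{thm-ex}
Let $M=\T\times\R^2$, where $\T=\R/\Z$.
\begin{itemize}
\item[(i)] There is a $C^\infty$ diffeomorphism $f$ with a normally hyperbolic circle $V$ such that no diffeomorphism $g$ in a $C^2$-neighborhood of $f$ has a differentiable normal linearization at $V_g$.
\item[(ii)] Let $\omega=(\sqrt5-1)/2$. There are $e\in[-10,10]$ and $c\in[1/50,1/20]$ such that the map
\begin{equation}\label{henon}
f(\theta,x_1,x_2)=\bigl(\theta+\omega,\ c(e-8\cos2\pi\theta)x_1-cx_2+x_1^2,\ cx_1\bigr)
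\end{equation}
has the following property. The circle $V=\T\times\{0\}$ is normally hyperbolic, and for every normal linearization $h$, the points of the zero section at which $h$ has an invertible derivative form a meager subset of it.
\end{itemize}
\end{theorem}

\begin{remark}
The bundle $N$ is only continuous. Identify it, by projection along $TV$, with a $C^1$ bundle transverse to $V$. Then \eqref{diff} implies that $h$ and $h^{-1}$ are differentiable at every point of $V$, with derivatives that vary continuously along $V$. This is the regularity obtained locally in \cite{LXZZ}. By Hartman's example it cannot be improved to $C^1$ in a neighborhood.

The normalization in \eqref{diff} costs nothing. Suppose $\exp_p^{-1}h(v)=\Delta_pv+o(|v|)$ uniformly, where $\Delta$ is continuous and $\Delta_pN_p\oplus T_pV=T_pM$. Then $\Delta$ commutes with $A$, so $\Delta N=N$ by \eqref{NH}, and $h\circ\Delta^{-1}$ satisfies \eqref{diff}.
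\end{remark}

\begin{remark}
The local conjugacy of \cite{LXZZ} follows from Corollary \ref{cor}(b). In a suitable basis the center block of the derivative is as close as we wish to a fixed orthogonal matrix. After cutting off and compactifying the center space to a sphere, the map becomes a $C^1$-small perturbation of the product of a rotation and a hyperbolic matrix.

We treat diffeomorphisms only. We do not claim that $(R_\alpha)$ implies $(P_\alpha)$ for arbitrary dynamics on $V$. Nor is $(P_\alpha)$ necessary for an individual map, since a linear bundle map is its own linearization.
\end{remark}

\subsection{Preliminaries}
The letter $C$ denotes constants that do not depend on the base point, and $E(r)$ is the closed disc bundle of radius $r$ in $E$. For $p\in V$ and small $w\in T_pM$, write
\[
f_p(w):=\exp_{f(p)}^{-1}f(\exp_pw)=Aw+R_p(w).
\]
Multiplying by a cut-off function of fixed radius, we regard $R_p$ as defined on all of $T_pM$, with
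\begin{equation}\label{Rp}
R_p(0)=0,\qquad \|DR_p(w)\|\le C|w|^\alpha .
\end{equation}

The first lemma is a form of the usual construction of adapted norms (compare \cite{Gou}).

\begin{lemma}\label{lem-norm}
Let $E$ be a continuous invariant bundle over a compact invariant set, and let $n\ge1$ and $\ep>0$. Put $a(p)=e^{-\ep}m(A^n|E_p)^{1/n}$ and $b(p)=e^{\ep}\|A^n|E_p\|^{1/n}$. Then $E$ has a continuous norm with $a(p)|v|\le|Av|\le b(p)|v|$ for all $v\in E_p$.
\end{lemma}

\begin{proof}
Let $b^{(l)}(p)=\prod_{j=0}^{l-1}b(f^jp)$ and $a^{(l)}(p)=\prod_{j=1}^{l}a(f^{-j}p)$. Cut an orbit segment into blocks of length $n$ in the $n$ possible ways, and take the geometric mean of the resulting bounds. This gives $\|A^l|E_p\|\le Ce^{-\ep l}b^{(l)}(p)$ and $\|A^{-l}|E_p\|\le Ce^{-\ep l}/a^{(l)}(p)$. Hence
\[
|v|':=\sum_{l\ge0}\frac{|A^lv|}{b^{(l)}(p)}+\sum_{l\ge1}a^{(l)}(p)|A^{-l}v|
\]
is a continuous norm. It satisfies
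\[
|Av|'=b(p)\sum_{l\ge1}\frac{|A^lv|}{b^{(l)}(p)}+a(p)\sum_{l\ge0}a^{(l)}(p)|A^{-l}v|,
\]
and the claim follows from $a\le b$.
\end{proof}

Apply the lemma to $N^s$, $TV$ and $N^u$, and give $T_VM$ the maximum of the three norms. Let $N^{cs}:=N^s\oplus TV$, and let $\pi^s,\pi^{cs},\pi^u$ be the projections of the splitting. By \eqref{NH} there are continuous functions $a,b$ on $V$ with
\begin{equation}\label{ab}
\|A|N^s_p\|<1,\qquad \|A|N^{cs}_p\|\le b(p),\qquad m(A|N^u_p)\ge a(p)>\max\{1,b(p)\}.
\end{equation}

\begin{lemma}[{\cite[Theorem 4.1]{HPS}}]\label{lem-HPS}
For small $r$ there are $C^1$ maps $\gamma^s_p:N^s_p(r)\to T_pV\oplus N^u_p$, continuous in $p$ in the $C^1$ topology, with $\gamma^s_p(0)=0$ and $D\gamma^s_p(0)=0$, having the following properties. The map $\iota(s):=\exp_p(s+\gamma_p^s(s))$ is a homeomorphism from the interior of $N^s(r)$ onto a $C^1$ submanifold $W$, which is tangent to $N^{cs}$ along $V$. The map $f$ sends the disc over $p$ into the disc over $f(p)$. The same holds for $f^{-1}$, with maps $\gamma^u_p:N^u_p(r)\to N^{cs}_p$.

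If $g$ is $C^1$-close to $f$, it has a normally hyperbolic manifold $V_g$, which is $C^1$-close to $V$ and has a nearby splitting. It contains every full $g$-orbit that stays in a fixed small neighborhood of $V$.
\end{lemma}

The next proposition is the core of Theorem \ref{thm-main}. Its proof is given in Section \ref{sec-fib} and uses nothing from Sections \ref{sec-fol} and \ref{sec-proof}.

\begin{proposition}\label{prop-fib}
Let $Y$ and $E$ be continuous vector bundles over $V$. Let $A$ be a linear automorphism of $Y\oplus E$ that covers $f$, contracts $Y$ uniformly and expands $E$ uniformly. Suppose that $E$ has an $\alpha$-pinched splitting over the support of each member of an invariant partition of unity. Let $F(s,u)=(As,Au+R(s,u))$ be a continuous map covering $f$, defined near the zero section, with
\begin{equation}\label{RLip}
R(s,0)=0,\qquad |R(s,u)-R(s,u')|\le C(|s|+|u|+|u'|)^\alpha|u-u'| .
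\end{equation}
Then there are $\beta>0$ and a homeomorphism $H$ of $Y\oplus E$, preserving the base point and $s$, such that near the zero section
\[
H\circ A=F\circ H,\qquad |H^{\pm1}(v)-v|\le C|v|^{1+\beta}.
\]
\end{proposition}

Assume now the hypothesis of Theorem \ref{thm-main}. In the coordinate $\iota$, the map $f^{-1}|W$ is $s\mapsto\pi^s(f^{-1})_p(s+\gamma^s_p(s))$. By \eqref{Rp} for $f^{-1}$, Proposition \ref{prop-fib} applies to it with $Y=0$, $E=N^s$ and $f^{-1}$ in place of $f$. Let $H^s$ be the resulting conjugacy. Then $\sigma:=\iota\circ H^s$ is a homeomorphism from a neighborhood of the zero section of $N^s$ onto a neighborhood of $V$ in $W$, and $f\circ\sigma=\sigma\circ A$. For $s\in N^s_p$, put
\begin{equation}\label{ys}
y(s):=\exp_p^{-1}\sigma(s)=H^s(s)+\gamma^s_p(H^s(s)).
\end{equation}
Then $|y(s)|\le C|s|$ and $f_p(y(s))=y(As)$.

\section{An unstable foliation tangent to the normal bundle}\label{sec-fol}

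We extend the strong unstable discs of $V$ to an invariant foliation of a neighborhood. The extension from a fundamental domain is the idea of \cite{PS}. We give the construction because we need estimates (b) and (c) below. If $N^s$ or $N^u$ is zero, the corresponding steps are void.

\begin{proposition}\label{prop-fol}
Under the hypothesis of Theorem \ref{thm-main}, there are $\delta\ge\eta>0$, $\beta>0$ and a continuous family of $1$-Lipschitz maps $\Gamma_s:N^u_p(\eta)\to N^{cs}_p$, $s\in N_p^s(\delta)$, with $\Gamma_s(0)=0$, such that
\[
J(s,u):=\exp_p\bigl(y(s)+u+\Gamma_s(u)\bigr)
\]
has the following properties near the zero section of $N$.
\begin{itemize}
\item[(a)] $J$ is a homeomorphism onto a neighborhood of $V$.
\item[(b)] $J^{-1}\circ f\circ J(s,u)=(As,Au+R(s,u))$, where $R$ satisfies \eqref{RLip}.
\item[(c)] $|\exp_p^{-1}J(v)-v|\le C|v|^{1+\beta}$.
\end{itemize}
\end{proposition}

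\begin{proof}
\emph{Step 1. The graph transform.}
Let $B:=N^s(\delta)$. For $s\in B$ over $p$ and $|w|\le\eta\le\delta$, put
\[
f_s(w):=f_p(y(s)+w)-y(As)=Aw+R_s(w).
\]
Since $R_s(w)=R_p(y(s)+w)-R_p(y(s))$, we get from \eqref{Rp} that
\begin{equation}\label{Rs}
R_s(0)=0,\qquad\|DR_s(w)\|\le C(|s|+|w|)^\alpha\le\ep,
\end{equation}
where $\ep\to0$ as $\delta\to0$. Let $\mathcal L_p$ be the set of $1$-Lipschitz maps $\Gamma:N^u_p(\eta)\to N^{cs}_p$ with $\Gamma(0)=0$.

For small $\delta$, \eqref{ab} and \eqref{Rs} give the standard graph transform $\mathcal T_s:\mathcal L_p\to\mathcal L_{f(p)}$ (see \cite[\S6.2]{KH}). The graph of $\mathcal T_s\Gamma$ is the part of $f_s(\operatorname{graph}\Gamma)$ that lies over $N^u_{f(p)}(\eta)$. The transform is continuous in $(s,\Gamma)$ for the uniform topology. It contracts the metric $\sup_{u\neq0}|\Gamma(u)-\Gamma'(u)|/|u|$ by the factor
\[
\kappa:=\max_V\frac{a(b+\ep)}{(a-\ep)^2}<1 .
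\]
For small $\eta$ we have $\gamma^u_p\in\mathcal L_p$ and $\mathcal T_{0_p}\gamma^u_p=\gamma^u_{f(p)}$.

\emph{Step 2. Leaves over a fundamental domain.}
Take a smooth plane field $\nu$ near $V$ that approximates $N^u$. The map $(x,w)\mapsto\exp_xw$, with $x\in W$ and $w\in\nu_x$, is a $C^1$ diffeomorphism near $V\times\{0\}$. It defines a $C^1$ retraction $\varpi_0$ of a neighborhood of $V$ onto $W$. Near $V$, the map $\varpi_1:=f\circ\varpi_0\circ f^{-1}$ is another one. Choose $\nu$ close to $N^u$ and then $\delta$ small. In the chart $\exp_p$, both $D\varpi_0$ and $D\varpi_1$ at $\sigma(s)$ are then within $1/8$ of $\pi^{cs}$, for all $s\in B$ over $p$.

Choose $\delta'<\delta$ with $AB\subset\{|s|<\delta'\}$, and put $\Sigma:=\{\delta'\le|s|\le\delta\}$. Let $\chi:M\to[0,1]$ be smooth, equal to $0$ near $\sigma(\Sigma)$ and to $1$ near $\sigma(A\Sigma)$. Define
\[
\varpi(x):=\varpi_0\bigl(\exp_{x_0}(\chi(x)\exp_{x_0}^{-1}x_1)\bigr),\qquad x_i:=\varpi_i(x).
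\]
This is a $C^1$ retraction onto $W$. It equals $\varpi_0$ where $\chi=0$ and $\varpi_1$ where $\chi=1$. At points of $W$ we have $x_0=x_1$, so $D\varpi=(1-\chi)D\varpi_0+\chi D\varpi_1$ there. Hence, for small $\eta$, the map
\[
\Theta_s(w):=\pi^{cs}\bigl(\exp_p^{-1}\varpi(\exp_p(y(s)+w))-y(s)\bigr)
\]
satisfies $\Theta_s(0)=0$ and $\|D\Theta_s-\pi^{cs}\|\le1/4$ on $\{|w|\le\eta\}$. Since $W$ is locally a graph over $N^{cs}_p$, the zeros of $\Theta_s$ correspond to the points of the fiber $\varpi^{-1}(\sigma(s))$. By the contraction principle they form the graph of a map $\Gamma^\varpi_s\in\mathcal L_p$, which is continuous in $s$. Since $f$ maps fibers of $\varpi_0$ to fibers of $\varpi_1$, for small $\eta$ we have
\begin{equation}\label{glue}
\mathcal T_s\Gamma^\varpi_s=\Gamma^\varpi_{As},\qquad s\in\Sigma .
\end{equation}

\emph{Step 3. Extension to $B$.}
Let $\mathcal D:=B\setminus AB$, which contains $\Sigma$. Every nonzero $s\in B$ is $A^ns'$ for a unique $n\ge0$ and $s'\in\mathcal D$. Define
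\[
\Gamma_s:=\Gamma^\varpi_s\ \ (s\in\mathcal D),\qquad \Gamma_{As}:=\mathcal T_s\Gamma_s,\qquad\Gamma_{0_p}:=\gamma^u_p .
\]
By \eqref{glue}, $\Gamma_s=\Gamma^\varpi_s$ on $\mathcal D\cup A\Sigma$, which is a neighborhood of $\overline{\mathcal D}$ in $B$. Therefore $\Gamma_s$ is continuous at every $s\ne0$.

Now let $s\to0_p$, and fix $n$. In the formula $\Gamma_s=\mathcal T_{A^{-1}s}\cdots\mathcal T_{A^{-n}s}\Gamma_{A^{-n}s}$, replace $\Gamma_{A^{-n}s}$ by the map $\gamma^u$ at the same base point. This changes the result by at most $2\kappa^n\eta$, and the new expression tends to $\gamma^u_p$. Since $n$ is arbitrary, $\Gamma_s$ is continuous at $0_p$.

\emph{Step 4. Proof of {\rm(a)} and {\rm(b)}.}
Let $L(s)$ be the image of $J(s,\cdot)$. By construction $f^{-1}L(As)\subset L(s)$. Suppose that $L(s)$ meets $L(s')$. If $s$ and $s'$ are both zero vectors, then $s=s'$ by Lemma \ref{lem-HPS}. Otherwise let $n\ge0$ be the first time at which one of $A^{-n}s$, $A^{-n}s'$ lies in $\mathcal D$. Both lie in $B$ and their leaves meet, so their images under $\sigma$ are within $C\eta$ of each other. If $\eta$ was chosen small enough, both therefore lie in $\mathcal D\cup A\Sigma$. Their leaves are then contained in fibers of $\varpi$, so $A^{-n}s=A^{-n}s'$.

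Thus $J$ is injective. The total space of $N$ is a topological manifold of dimension $\dim M$, so (a) follows from invariance of domain. Property (b) holds with $R(s,u):=\pi^uR_s(u+\Gamma_s(u))$, by \eqref{Rs}.

\emph{Step 5. Proof of {\rm(c)}.}
Let $F:=J^{-1}\circ f\circ J$. For $v=(s,u)$ with $u\ne0$, put $\ell(v):=|\Gamma_s(u)|/|u|\le1$. By \eqref{ab} and \eqref{Rs},
\[
\ell(Fv)\le\frac{b|\Gamma_s(u)|+C|v|^\alpha|u|}{(a-\ep)|u|}\le\kappa\,\ell(v)+C|v|^\alpha
\]
whenever both sides are defined. Choose $L_0>1$ with $|F^{-1}v|\le L_0|v|$, and then $\beta\in(0,\alpha]$ with $\kappa L_0^\beta<1$. Given a small $v$, let $n$ be the largest integer with $L_0^n|v|\le\eta$. Iterating the last inequality along $F^{-n}v,\dots,v$ gives
\[
\ell(v)\le\kappa^n+C\sum_{l=1}^n\kappa^{l-1}(L_0^l|v|)^\beta\le C|v|^\beta .
\]
Hence $|\Gamma_s(u)|\le C|v|^{1+\beta}$. For $s=0$ this argument uses only Lemma \ref{lem-HPS} and gives $|\gamma^u_p(u)|\le C|u|^{1+\beta}$. Applied to $f^{-1}$, it gives $|\gamma^s_p(s)|\le C|s|^{1+\beta}$, after decreasing $\beta$. By \eqref{ys} we obtain $|y(s)-s|\le C|s|^{1+\beta}$, and (c) follows.
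\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec-proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Proposition \ref{prop-fol}(b), the map $F=J^{-1}\circ f\circ J$ satisfies the hypotheses of Proposition \ref{prop-fib} with $Y=N^s$ and $E=N^u$. Let $H$ be the resulting conjugacy and put $h:=J\circ H$. Then $h\circ A=J\circ F\circ H=f\circ h$ near the zero section. With $\beta$ the smaller of the two exponents,
\[
|\exp_p^{-1}h(v)-v|\le|\exp_p^{-1}J(Hv)-Hv|+|Hv-v|\le C|v|^{1+\beta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In case (b), first merge the subbundles that have the same constant; the resulting splitting is dominated. In both (a) and (b), the ratio $\|A^n|E_i\|/m(A^n|E_i)$ grows subexponentially on each block, while $m(A^n|E_i)$ grows exponentially on each unstable block. The stable blocks behave in the same way under $A^{-1}$. So \eqref{pinch} holds for large $n$, and it persists under $C^1$-small perturbations.

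In case (c), split $N_p$ according to the moduli of the eigenvalues at $p$. Then \eqref{pinch} holds at $p$ for large $n$. The spectral subspaces extend continuously to nearby points of $V$, so \eqref{pinch} holds over a closed neighborhood of $p$. Every partition of unity on $V$ is invariant, and Theorem \ref{thm-main} applies.
\end{proof}

\section{Linearization of fiber-preserving maps}\label{sec-fib}

\begin{proof}[Proof of Proposition \ref{prop-fib}]
We write $v=(s,u)$, and $\Lip_u$ for the Lipschitz constant in $u$. No constant $C$ in this proof depends on the small number $\delta$ introduced next.

\emph{Step 1. Cutting the nonlinearity along cones.}
Multiply $R$ by a Lipschitz function of $|v|/\delta$ that equals $1$ for $|v|\le\delta$ and $0$ for $|v|\ge2\delta$. The product, still called $R$, is defined on all of $Y\oplus E$. By \eqref{RLip},
\begin{equation}\label{Rcut}
R(s,0)=0,\qquad \Lip_uR\le C\delta^\alpha,\qquad|R(v)|\le C\min\{|v|,1\}^{1+\alpha}.
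\end{equation}

Fix a member $\psi_j$ of the partition of unity. Let $E=E_1\oplus\cdots\oplus E_k$ be the pinched splitting over $K:=\supp\psi_j$, and put $E_0:=Y$. The inequalities \eqref{pinch} remain true when $n$ is replaced by a multiple. So Lemma \ref{lem-norm} gives norms on the $E_i$ and continuous functions $a_i\le b_i$ on $K$ such that $a_i|v|\le|Av|\le b_i|v|$ on $E_i$ and
\begin{equation}\label{rates}
b_0<1<a_1,\qquad b_i<a_{i+1}\quad(i<k),\qquad b_i<a_i^{1+\alpha}\quad(i\ge1).
\end{equation}
Over $K$ we use the maximum of these norms. Let $\pi_i$ be the projection onto $E_i$, and let $\pi_{\le i}$, $\pi_{>i}$ and so on be the corresponding sums. For $0\le i\le k$ and $v\neq0$, define
\[
\varphi_i(v):=\max\Bigl\{0,\frac{2|\pi_iv|}{|v|}-1\Bigr\},\qquad\chi_i:=\frac{\varphi_i}{\varphi_0+\cdots+\varphi_k}.
\]
The denominator is at least $1$. The function $\chi_i$ vanishes outside the cone $\mathcal C_i:=\{|v|\le2|\pi_iv|\}$, and on each fiber
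\[
|\chi_i(v)-\chi_i(v')|\le\frac{C|v-v'|}{\max\{|v|,|v'|\}} .
\]
Since $|R(v)|\le C\delta^\alpha|v|$, each piece $\psi_j\chi_iR$, extended by zero, is continuous and satisfies \eqref{Rcut}.

Adding these pieces one at a time, for all $j$ and $i$, leads from $A$ to $A+R$ through finitely many maps. Each has the form $A+S$, where $S$ takes values in $E$ and
\begin{equation}\label{S}
S(s,0)=0,\qquad\Lip_uS\le\ep:=C\delta^\alpha .
\end{equation}
For small $\delta$ they are homeomorphisms. It suffices to conjugate two consecutive maps
\[
G=A+S,\qquad G'=A+S',\qquad S'-S=D:=\psi_j\chi_iR,
\]
by a homeomorphism $H$ with the stated estimate, and then to compose these conjugacies. We now fix $j$ and $i$ and work over $K$.

\emph{Step 2. The size of $D$ along an orbit.}
We define positive weights $w_n=w_n(p)$, for $n\in\Z$ and $p\in K$, with $w_0=1$. If $i\ge1$, use \eqref{rates} to choose a continuous function $\rho$ with
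\[
b_i<\rho<\min\{a_{i+1},a_i^{1+\alpha}\},
\]
omitting $a_{i+1}$ if $i=k$, and put $w_{n+1}/w_n=\rho(f^np)$. Choose $\beta\in(0,\alpha]$ such that, for all small $\ep$,
\begin{equation}\label{rho}
(b_i+2\ep)^{1+\beta}\le\rho\le(a_i-2\ep)^{1+\alpha}.
\end{equation}
If $i=0$, put $\beta=\alpha$, $w_n=1$ for $n\ge0$, and $w_n=L^{(1+\alpha)|n|}$ for $n<0$, where $L\ge1$ bounds $\|A^{-1}|Y\|$.

We claim that every orbit $(v_n)_{n\in\Z}$ of $G$ or of $G'$, with $v_0$ over $p$, satisfies
\begin{equation}\label{force}
|D(v_n)|\le Cw_n\bigl(|v_0|^{1+\beta}+|v_0|^{1+\alpha}\bigr),\qquad n\in\Z .
\end{equation}
Only the times with $v_n\in\mathcal C_i$ need to be considered. For $i=0$ the claim follows from \eqref{Rcut} and $|v_n|\le2|A^n\pi_0v_0|$. Let $i\ge1$. By \eqref{rates} and \eqref{S}, for small $\ep$ the two cones
\[
\mathcal K:=\{|\pi_{>i}v|>2|\pi_{\le i}v|\},\qquad\mathcal K':=\{|\pi_{<i}v|\le2|\pi_{\ge i}v|\}
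\]
are forward invariant under $G$ and $G'$. Indeed, if $v\in\mathcal K$, its image $\bar v$ satisfies
\[
|\pi_{>i}\bar v|\ge(a_{i+1}-\ep)|v|,\qquad|\pi_{\le i}\bar v|\le(b_i/2+\ep)|v|.
\]
If $v\in\mathcal K'$, then $|v|\le2|\pi_{\ge i}v|$, and so
\begin{equation}\label{grow}
|\pi_{\ge i}\bar v|\ge(a_i-2\ep)|\pi_{\ge i}v|,\qquad|\pi_{<i}\bar v|\le2(b_{i-1}+\ep)|\pi_{\ge i}v| .
\end{equation}

Suppose $n\ge0$ and $v_n\in\mathcal C_i$. Then $v_n\notin\mathcal K$, hence $v_l\notin\mathcal K$ for all $l\le n$. For these $l$ we have $|v_l|\le2|\pi_{\le i}v_l|$, so $|\pi_{\le i}v_{l+1}|\le(b_i+2\ep)|\pi_{\le i}v_l|$. Therefore
\[
|v_n|\le2|v_0|\prod_{l=0}^{n-1}(b_i(f^lp)+2\ep).
\]
Now $|D(v_n)|\le C|v_n|^{1+\beta}$ and the first inequality of \eqref{rho} give \eqref{force}.

Suppose $n<0$ and $v_n\in\mathcal C_i$. Then $v_l\in\mathcal K'$ for all $l\ge n$, and \eqref{grow} gives
\[
|v_n|\le2|v_0|\prod_{l=n}^{-1}(a_i(f^lp)-2\ep)^{-1}.
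\]
Now $|D(v_n)|\le C|v_n|^{1+\alpha}$ and the second inequality of \eqref{rho} give \eqref{force}.

\emph{Step 3. Matching orbits.}
Let $\mathcal B_p$ be the Banach space of sequences $z_n\in E_{f^np}$, $n\in\Z$, with $\|z\|:=\sup_n|z_n|/w_n<\infty$. There is a $\kappa<1$ such that
\[
\kappa^{-1}b_i(f^np)\le w_{n+1}/w_n\le\kappa\,a_{i+1}(f^np),
\]
where the left inequality is omitted if $i=0$ and the right one if $i=k$. Consequently, for every $r\in\mathcal B_p$, the equation $z_{n+1}-Az_n=r_{n+1}$ has exactly one solution in $\mathcal B_p$. It is
\[
z_n=\sum_{l\le n}A^{n-l}\pi_{\le i}r_l-\sum_{l>n}A^{n-l}\pi_{>i}r_l,
\]
and $\|z\|\le2(1-\kappa)^{-1}\|r\|$.

Let $v_n=G^nv$. The sequence $v_n+z_n$ is a $G'$-orbit if and only if
\begin{equation}\label{match}
z_{n+1}-Az_n=S'(v_n+z_n)-S'(v_n)+D(v_n),\qquad n\in\Z .
\end{equation}
The ratios $w_n/w_{n+1}$ are bounded. By \eqref{S}, \eqref{force} and the contraction principle, if $\delta$ is small then \eqref{match} has a unique solution in $\mathcal B_p$, and
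\begin{equation}\label{zbound}
\|z\|\le C\bigl(|v|^{1+\beta}+|v|^{1+\alpha}\bigr).
\end{equation}
Define $H(v):=v+z_0$. Thus $H(v)$ is the unique point with the same base point and the same $s$ as $v$ such that
\[
|G'^nH(v)-G^nv|=O(w_n),\qquad n\in\Z .
\]
This relation is symmetric in $G$ and $G'$, and \eqref{force} holds for orbits of both maps. So $H$ is a bijection, and its inverse is given by the same construction. Since $w_{n+1}(p)$ and $w_n(fp)$ are comparable uniformly in $n$, uniqueness gives $H\circ G=G'\circ H$. By \eqref{zbound}, $|H^{\pm1}(v)-v|\le C|v|^{1+\beta}$ for $|v|\le1$.

To prove continuity, let $v^{(l)}\to v$. By \eqref{zbound}, every subsequence of the corresponding solutions has a further subsequence that converges for each $n$. The limit solves \eqref{match} for $v$ and lies in $\mathcal B_p$, so it equals $z$. Hence $H$ is continuous over $K$, and so is $H^{-1}$.

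Finally, if $\psi_j(p)=0$, then $D$ vanishes over the whole orbit of $p$, and $H$ is the identity over $p$. Thus $H$ extends by the identity to a conjugacy over $V$.
\end{proof}

\section{An obstruction and two counterexamples}\label{sec-ex}

Given $q\in V$, $0\ne v\in N^s_q$ and $0\ne\xi\in T_q^*M$, write $q_n=f^nq$, $v_n=A^nv$ and $\xi_n=\xi\circ A^{-n}$. We call $(q,v,\xi)$ a \emph{switch} if
\begin{equation}\label{switch}
\sum_{n\in\Z}|\xi_n|\,|v_n|^{1+\alpha}<\infty,\qquad\sup_{n\ge0}|\xi_n|\,|v_n|<\infty .
\end{equation}
For a switch, \eqref{Rp} allows us to define
\[
\mathcal M_f(t):=\sum_{n\in\Z}\xi_{n+1}\bigl(R_{q_n}(tv_n)\bigr),\qquad t>0 .
\]

\begin{lemma}\label{lem-obs}
If $f$ has a differentiable normal linearization, then $\mathcal M_f(t)=o(t^{1+\alpha})$ as $t\to0$, for every switch.
\end{lemma}

\begin{proof}
Fix a small $r>0$. The sequence $|v_n|$ decreases from $\infty$ to $0$. Let $n(t)$ be the least $n$ with $t|v_n|\le r$. Then $n(t)\to-\infty$ as $t\to0$, and $t|v_{n(t)}|\ge r/C$. By \eqref{switch},
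\begin{equation}\label{entr}
|\xi_{n(t)}|\le Ct^{1+\alpha}|\xi_{n(t)}|\,|v_{n(t)}|^{1+\alpha}=o(t^{1+\alpha}).
\end{equation}
For $n\ge n(t)$, write $\exp_{q_n}^{-1}h(tv_n)=tv_n+z_n$. By \eqref{diff}, $|z_n|\le\zeta(t|v_n|)\,t|v_n|$, where $\zeta$ is bounded and $\zeta(\tau)\to0$ as $\tau\to0$. The conjugacy equation gives $z_{n+1}=Az_n+R_{q_n}(tv_n+z_n)$, and hence
\[
\xi_{n+1}(z_{n+1})-\xi_n(z_n)=\xi_{n+1}\bigl(R_{q_n}(tv_n+z_n)\bigr).
\]
The second condition in \eqref{switch} shows that $\xi_n(z_n)\to0$ as $n\to+\infty$. Summing and using \eqref{entr}, we get
\[
\sum_{n\ge n(t)}\xi_{n+1}\bigl(R_{q_n}(tv_n+z_n)\bigr)=-\xi_{n(t)}(z_{n(t)})=o(t^{1+\alpha}).
\]
By \eqref{Rp}, the left side differs from $\mathcal M_f(t)$ by at most
\[
Ct^{1+\alpha}\Bigl(\sum_{n\ge n(t)}\zeta(t|v_n|)\,|\xi_n|\,|v_n|^{1+\alpha}+\sum_{n<n(t)}|\xi_n|\,|v_n|^{1+\alpha}\Bigr).
\]
This is $o(t^{1+\alpha})$ by dominated convergence.
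\end{proof}

In the two examples we take $\alpha=1$ and the flat metric.

\begin{proof}[Proof of Theorem \ref{thm-ex}(i)]
Let $g_0$ be a smooth orientation-preserving diffeomorphism of $\T$ with $1/2<g_0'<2$ and exactly two fixed points, a hyperbolic source and a hyperbolic sink. Let $I$ be a closed interval that is disjoint from its iterates. Let $\phi:\T\to\R/2\pi\Z$ be smooth, zero outside $I$, and increasing from $0$ to $2\pi$ on $I$. Choose it with $\phi(\theta_0)=\pi/2$ and $\phi'(\theta_0)>0$ at some $\theta_0$. Let $\chi$ be smooth and supported in $I$, with $\chi(\theta_0)=1$. With $a=1/5$, $b=1/50$ and $O_\phi$ the rotation by the angle $\phi$, define
\[
f(\theta,x):=\bigl(g_0(\theta),\ O_{\phi(\theta)}(ax_1,\,bx_2+\chi(\theta)x_1^2)\bigr).
\]
The circle $V=\T\times\{0\}$ is normally hyperbolic, with $N^u=0$.

Let $g$ be $C^2$-close to $f$, and let $q\in V_g$ lie over a fixed small interval around $\theta_0$. The points $g^nq$ with $n\ne0$ do not lie over $I$, so at these points $Dg|N^s$ is close to $\operatorname{diag}(a,b)$. By the cone criterion, $N^s_q$ contains a unique line $\ell^+(q)$ whose backward iterates all stay near the $x_1$-axis. It also contains a unique line $\ell^-(q)$ whose iterates of order $n\ge1$ all stay near the $x_2$-axis. Both lines are continuous in $q$. As $g\to f$ they converge uniformly to
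\[
\R(1,0)\qquad\text{and}\qquad\R\bigl(a^{-1}\sin\phi(\theta),\,b^{-1}\cos\phi(\theta)\bigr),
\]
which cross at $\theta=\theta_0$. By the intermediate value theorem there is a point $q=q_g$ with $\ell^+(q)=\ell^-(q)$, and $q_g\to(\theta_0,0)$ as $g\to f$.

Let $v$ be the unit vector in this line that is close to $(1,0)$. Let $\xi$ be the unit covector close to $dx_2$ that vanishes on $v$ and on $T_qV_g$. Then $\xi_n$ vanishes on $v_n$ and on $TV_g$, so
\[
|\xi_n|\asymp|v_n|\,/\,|\det(Dg^n|N^s_q)| .
\]
Up to an error that tends to zero with $g-f$, each step multiplies the determinant by $ab$. It multiplies $|v_n|$ by $a$ for $n<0$ and by $b$ for $n\ge1$. Since $b/a^2=1/2$ and $b/a=1/10$, we obtain, uniformly for $g$ near $f$,
\[
|\xi_n|\,|v_n|^2\le C(2/3)^{|n|}\quad(n\in\Z),\qquad|\xi_n|\,|v_n|\le C\quad(n\ge0).
\]
Thus $(q,v,\xi)$ is a switch for $g$, and by dominated convergence
\[
\lim_{t\to0}t^{-2}\mathcal M_g(t)=\frac12\sum_{n\in\Z}\xi_{n+1}\bigl(D^2g(q_n)(v_n,v_n)\bigr).
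\]
As $g\to f$ in the $C^2$ topology, the right side converges to its value for $f$. For $f$ only the term $n=0$ is nonzero, and it equals $1/b$. So the limit is nonzero for all $g$ near $f$, and Lemma \ref{lem-obs} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ex}(ii)]
By Lemma \ref{lem-AMO} in the Appendix, there are $\theta_0\in\T$, $e\in[-10,10]$ and a nonzero real sequence $(\psi_n)$ such that, with $\theta_n=\theta_0+n\omega$,
\[
\psi_{n+1}+\psi_{n-1}+8\cos(2\pi\theta_n)\psi_n=e\psi_n,\qquad|\psi_n|\le C(3.9)^{-|n|}.
\]
Since $3.9^3>59$, the Laurent series $\mu(c):=\sum_n\psi_n^3c^n$ converges for $1/59<|c|<59$. It is not identically zero, so we can fix $c\in[1/50,1/20]$ with $\mu(c)\ne0$. The normal derivative of \eqref{henon} is $cS(\theta)$, where
\[
S(\theta)=\begin{pmatrix}e-8\cos2\pi\theta&-1\\1&0\end{pmatrix},\qquad\|S(\theta)\|\le19 .
\]
Hence $V$ is normally hyperbolic, with $N^u=0$. Put $u_n=(\psi_n,\psi_{n-1})$, $v_n=c^nu_n$ and $\xi_n(x)=c^{-n}\det(u_n,x)$. These are orbits of the normal cocycle and of its dual over $(\theta_n)$. They satisfy
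\[
\sum_{n\in\Z}|\xi_n|\,|v_n|^2<\infty,\qquad|\xi_n|\,|v_n|\to0\ \ (n\to+\infty),\qquad\xi_{n+1}(1,0)=-c^{-n-1}\psi_n .
\]

Let $h$ be a normal linearization. The $f$-orbit of $h(\theta,x)$ is forward asymptotic to that of $(\theta,0)$, so $h$ has the form $h(\theta,x)=(\theta,h_\theta(x))$. For large $k$, consider the closed sets
\[
Z_k:=\{\theta:\ |x|/k\le|h_\theta(x)|\le k|x|\ \text{ for all }|x|\le1/k\}.
\]
Every point at which $h$ has an invertible derivative lies in some $Z_k$. Suppose that these points form a non-meager set. Then some $Z_k$ has interior. The conjugacy equation gives $Z_k+\omega\subset Z_{k'}$ for some $k'$, and finitely many rotates of an open set cover $\T$. So $Z_k=\T$ for some $k$.

Define $n(t)$ as in the proof of Lemma \ref{lem-obs}, with $r\le1/k$, and put $x_n:=h_{\theta_n}(tv_n)$ for $n\ge n(t)$. Then $(\theta_n,x_n)$ is an $f$-orbit and $|x_n|\le kt|v_n|$. Along a sequence $t\to0$, the vectors $x_0/t$ converge to some $w\ne0$. It follows that $x_n/t\to A^nw$ for every $n\in\Z$, and that $|A^nw|\le k|v_n|$. Since $\xi_0(w)=\xi_n(A^nw)\to0$ as $n\to+\infty$, we have $w=\lambda v_0$ with $\lambda\ne0$.

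Let $x_{n,1}$ be the first coordinate of $x_n$. Then $\xi_{n+1}(x_{n+1})-\xi_n(x_n)=-c^{-n-1}\psi_nx_{n,1}^2$. Summing and using \eqref{entr}, we get
\[
\sum_{n\ge n(t)}c^{-n-1}\psi_n\,x_{n,1}^2=\xi_{n(t)}(x_{n(t)})=o(t^2).
\]
Divide by $t^2$ and let $t\to0$ along the sequence. Dominated convergence gives $\lambda^2c^{-1}\mu(c)=0$, a contradiction.
\end{proof}

\section{Necessity of the pinching condition}\label{sec-nec}

\begin{proof}[Proof of Theorem \ref{thm-nec}]
Since $(P_\alpha)$ over $V$ is $C^1$-open, it implies $(R_\alpha)$ by Theorem \ref{thm-main}. So it suffices to prove the first assertion.

Suppose that $(P_\alpha)$ fails over a basic set $\Lambda$ of $f|V$. Then $\Lambda$ is infinite, because $(P_\alpha)$ holds over a periodic orbit. By \eqref{NH} and Lemma \ref{lem-HPS}, $\Lambda$ is also a basic set of $f$ in $M$. Replacing $f$ by $f^{-1}$ if necessary, we may assume that the failure occurs in $N^s$. We shall construct $C^{1,\alpha}$ diffeomorphisms arbitrarily $C^1$-close to $f$ that have no differentiable normal linearization. Below, $\ep>0$ is small, and $o(1)$ denotes quantities that tend to zero with $\ep$.

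\emph{Step 1. A periodic orbit that violates pinching.}
By Lemma \ref{lem-Sel}, $N^s|\Lambda$ is a dominated sum of bundles whose projectivizations are chain transitive. One of them, say $E$, is not pinched. That is, the subadditive sequence
\[
\varphi_n(p):=(1+\alpha)\log\|A^n|E_p\|-\log m(A^n|E_p)
\]
satisfies $\max_\Lambda\varphi_n\ge0$ for every $n$. By Lemma \ref{lem-per}, there is a periodic point $P\in\Lambda$ whose largest and smallest Lyapunov exponents in $E$ satisfy
\[
(1+\alpha)\lambda^+-\lambda^->-\ep .
\]
Since $\lambda^+$ is negative and bounded away from zero, $\lambda^-<\lambda^+$ for small $\ep$.

Along the orbit of $P$, consider the Lyapunov subspaces of $E$ with exponent $\lambda^-$. Compose the derivative with the linear maps that equal $e^{-2\ep}$ on these subspaces, and equal the identity on their orthogonal complements in $E$ and on the other summands of $T_\Lambda M$. This lowers $\lambda^-$ by $2\ep$ and does not change $\lambda^+$. A further arbitrarily small change, preserving all the summands, makes the period map diagonalizable over $\mathbb C$. The new exponents, for which we keep the notation, satisfy
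\begin{equation}\label{viol}
\lambda^-<(1+\alpha)\lambda^+<0 .
\end{equation}
By Lemma \ref{lem-Fr}, these linear maps are realized by a $C^{1,\alpha}$ diffeomorphism $f_1$ at $C^1$-distance $o(1)$ from $f$. It equals $f$ on the orbit of $P$ and is linear in exponential charts near that orbit. Choose $v^\pm\in E_P$ with $|Df_1^nv^\pm|\asymp e^{n\lambda^\pm}$ for $n\in\Z$.

\emph{Step 2. Joining the two directions.}
Let $P'\in\Lambda$ be a periodic point that is not on the orbit of $P$. By chain transitivity there is an $\ep$-chain for $A$ in the projectivization of $E$ from $\R v^+$ to $\R v^-$. We choose it to contain a true orbit segment over $P'$ that is longer than the product of the periods of $P$ and $P'$. Extend it to the past by the $Df_1$-orbit of $\R v^+$, and to the future by that of $\R v^-$. We get lines $\ell_n\subset T_{p_n}M$, $n\in\Z$, where $(p_n)$ is an $\ep$-pseudo-orbit of $f$ in $\Lambda$.

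By Lemma \ref{lem-sh}, there is an $f_1$-orbit $(q_n)$ with $\sup_nd(q_n,p_n)=o(1)$, and $d(q_n,p_n)\to0$ as $|n|\to\infty$. This orbit is not the orbit of $P$. Otherwise the orbits of $P$ and $P'$ would stay close for a full common period, contrary to expansivity. Hence the points $q_n$ are distinct, and each is isolated in the closure of the orbit.

Transport $\ell_n$ to a line $\ell_n'\subset T_{q_n}M$ by the derivative of $\exp_{p_n}$. The angle between $Df_1\ell'_n$ and $\ell'_{n+1}$ is $o(1)$, uniformly in $n$. It is zero for large $|n|$, because $f_1$ is linear near the orbit of $P$. Apply Lemma \ref{lem-Fr} at the finitely many remaining points $q_n$, in neighborhoods that avoid the rest of the orbit closure. We obtain a $C^{1,\alpha}$ diffeomorphism $g$, at $C^1$-distance $o(1)$ from $f$, such that $g(q_n)=q_{n+1}$ and $Dg\,\ell_n'=\ell'_{n+1}$ for all $n$. It equals $f_1$ near the orbit of $P$. By Lemma \ref{lem-HPS}, $q:=q_0\in V_g$.

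\emph{Step 3. A switch for $g$.}
Let $0\ne v\in\ell_0'$, and let $v_n$ denote its iterates under $Dg$. Then
\[
|v_n|\asymp e^{n\lambda^+}\quad(n\le0),\qquad|v_n|\asymp e^{n\lambda^-}\quad(n\ge0).
\]
The vector $v$ lies in the stable normal bundle of $g$. Indeed, $q_n$ converges to the orbit of $P$. So a nonzero component of $v$ in the tangent or unstable bundle would have forward exponent at least the smallest exponent of $P$ on those bundles. By domination, that exponent exceeds $\lambda^-$.

On both tails of the orbit, in the exponential charts, covectors evolve by the diagonalizable periodic system at $P$. Therefore the covectors $\xi\in T^*_qM$ with $|\xi_n|=O(e^{-n\lambda^-})$ as $n\to-\infty$ form a subspace whose dimension is the number of exponents of $P$ that are at most $\lambda^-$. Those with the same bound as $n\to+\infty$ form a subspace whose dimension is the number of exponents that are at least $\lambda^-$. The sum of the two dimensions exceeds $\dim M$. So there is a $\xi\ne0$ with $|\xi_n|\le Ce^{-n\lambda^-}$ for all $n\in\Z$. It follows that
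\[
|\xi_n|\,|v_n|\le C\quad(n\ge0),\qquad
|\xi_n|\,|v_n|^{1+\alpha}\le C\begin{cases}e^{n\alpha\lambda^-},&n\ge0,\\ e^{n((1+\alpha)\lambda^+-\lambda^-)},&n\le0.\end{cases}
\]
By \eqref{viol}, $(q,v,\xi)$ is a switch for $g$.

\emph{Step 4. Changing the nonlinearity.}
In a chart at $q$, let $\Delta$ be the regularized distance to $V_g$ (\cite[Chapter VI, \S2]{St}). It is comparable to $d(\cdot,V_g)$ and smooth off $V_g$, with $\|D\Delta\|\le C$ and $\|D^2\Delta\|\le C/\Delta$. Hence $\Delta^{1+\alpha}$ is $C^{1,\alpha}$, and it vanishes on $V_g$ together with its derivative. Let $\chi$ be a smooth function that equals $1$ near $q$ and whose small support contains no other $q_n$. Choose $z\in T_{q_1}M$ with $\xi_1(z)=1$. Put
\[
g_\tau(x):=\exp_{q_1}\bigl(\exp_{q_1}^{-1}g(x)+\tau\chi(x)\Delta(x)^{1+\alpha}z\bigr)
\]
on the support of $\chi$, and $g_\tau:=g$ elsewhere. For small $\tau>0$ this is a $C^{1,\alpha}$ diffeomorphism that is $C^1$-close to $g$. It has the same values and derivatives as $g$ on $V_g$, so $(q,v,\xi)$ is also a switch for $g_\tau$.

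In $\mathcal M_{g_\tau}(t)-\mathcal M_g(t)$, each term with $n\ne0$ vanishes for small $t$. By dominated convergence,
\[
\mathcal M_{g_\tau}(t)-\mathcal M_g(t)=\tau\Delta(\exp_qtv)^{1+\alpha}+o(t^{1+\alpha}).
\]
Since $v$ is transverse to $V_g$, the right side is comparable to $t^{1+\alpha}$. By Lemma \ref{lem-obs}, at least one of $g$ and $g_\tau$ has no differentiable normal linearization. Thus $(R_\alpha)$ fails.
\end{proof}

\appendix
\section{Known results used in Sections \ref{sec-ex} and \ref{sec-nec}}

\begin{lemma}[\cite{Jit,JL}]\label{lem-AMO}
Let $\omega$ be Diophantine and $\lambda>1$. For almost every $\theta$, the almost Mathieu operator
\[
(\mathcal H\psi)_n=\psi_{n+1}+\psi_{n-1}+2\lambda\cos(2\pi(\theta+n\omega))\psi_n
\]
has a complete set of eigenfunctions in $\ell^2(\Z)$. Each satisfies $|\psi_n|\le C_\ep e^{-(\log\lambda-\ep)|n|}$ for every $\ep>0$.
\end{lemma}

We used this with $\lambda=4$, for which $\|\mathcal H\|\le10$. The next lemma is Selgrade's theorem. It is usually stated for flows, and the version for maps follows by suspension.

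\begin{lemma}[\cite{Sel}, {\cite[\S5.2]{CK}}]\label{lem-Sel}
A continuous linear automorphism of a vector bundle over a chain transitive homeomorphism of a compact metric space has a dominated splitting $E_1\oplus\cdots\oplus E_k$, with $k\ge1$, such that the induced map on the projectivization of each $E_i$ is chain transitive.
\end{lemma}

\begin{lemma}[\cite{Sch}, {\cite[Theorem 1.4]{Kal}}]\label{lem-per}
Let $\Lambda$ be a basic set of a $C^{1,\alpha}$ diffeomorphism $f$.
\begin{itemize}
\item[(a)] For a subadditive sequence of continuous functions $\varphi_n$ on $\Lambda$, the limit of $\frac1n\max\varphi_n$ equals the supremum of $\lim\frac1n\int\varphi_n\,d\mu$ over the ergodic measures $\mu$.
\item[(b)] The ordered list of Lyapunov exponents of $Df$ for an ergodic measure on $\Lambda$ is approximated arbitrarily well by the lists for periodic orbits in $\Lambda$.
\end{itemize}
\end{lemma}

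The exponents in a summand of a dominated splitting occupy fixed positions in the list, so (b) also applies to each summand.

\begin{lemma}[\cite{Fr}]\label{lem-Fr}
For every $C^1$-neighborhood $\mathcal U$ of $f$ there are a $C^1$-neighborhood $\mathcal U_0$ and an $\ep_0>0$ with the following property. Let $g\in\mathcal U_0$, let $X$ be a finite set in a fixed compact part of $M$, and let $O$ be a neighborhood of $X$. For $x\in X$, let $L_x:T_xM\to T_{g(x)}M$ be linear with $\|L_x-Dg(x)\|\le\ep_0$. Then there is a $g'\in\mathcal U$ that equals $g$ outside $O$ and equals $\exp_{g(x)}\circ L_x\circ\exp_x^{-1}$ near each $x\in X$.
\end{lemma}

The map $g'$ is obtained by interpolation with smooth cut-off functions, so it is $C^{1,\alpha}$ if $g$ is.

\begin{lemma}[{\cite[\S\S6.4, 18.1]{KH}}]\label{lem-sh}
Let $\Lambda$ be a hyperbolic set of $f$. For every $\ep'>0$ there is an $\ep>0$ such that every $\ep$-pseudo-orbit of $f$ in $\Lambda$ is $\ep'$-shadowed by an orbit of any $g$ that is $\ep$-close to $f$ in the $C^1$ topology. Moreover, there is an $r>0$ with the following property, for all $g$ near $f$. Two $g$-orbits near $\Lambda$ that stay $r$-close for all large positive (negative) times are forward (backward) asymptotic, and they coincide if they stay $r$-close for all times.
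\end{lemma}

\end{document}
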